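\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.}\ }
\newcommand{\B}{\mathbb{B}}
\newcommand{\hB}{\widehat{\mathbb{B}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\baselineskip=18pt
\begin{center}
\textbf{\Large Isomorphism Theorem for Arbitrary Dominant Paths\\[1mm]
for Generalized Kac--Moody Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}
\begin{center}
\textbf{Abstract}
\end{center}
Littelmann's isomorphism theorem says that the crystal generated by a dominant
path depends only on the endpoint of the path. For generalized Kac--Moody algebras,
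Joseph--Lamprou [\textbf{JL}] and Ishii [\textbf{I}] proved it for certain
concatenations of straight lines. We prove it for all continuous dominant paths and
for every generalized Kac--Moody algebra, symmetrizable or not. For some
Borcherds--Cartan matrices we first double the imaginary simple coroots; we show that
this does not change the crystal. The main tool is a criterion which reads off from a
path whether an imaginary raising operator applies to it. We also obtain
tensor product and branching rules for arbitrary dominant paths.
\end{quote}

\section{Introduction}
In [\textbf{Li1-2}], P. Littelmann defined root operators on piecewise-linear paths
in the weight space of a symmetrizable Kac--Moody algebra. The central result of his
theory is the isomorphism theorem [\textbf{Li2}, Theorem 7.1]: \textit{any} path from
$0$ to $\lambda$ in the dominant chamber generates the same crystal as the straight
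line $\pi_\lambda(t)=t\lambda$. By [\textbf{Jo, Kas}], this crystal is the crystal
basis $B(\lambda)$. For finite Coxeter groups, P. Biane, P. Bougerol and N. O'Connell
extended the theory to continuous paths ([\textbf{BBO}]).

Much less is known for the generalized Kac--Moody algebras of R. Borcherds
([\textbf{B}]), whose crystal bases were constructed in [\textbf{JKK}]. A. Joseph and
P. Lamprou ([\textbf{JL}]) built the crystal $\B(\lambda)$ of generalized
Lakshmibai--Seshadri paths (GLS paths), and proved that
$\pi_\lambda\otimes\pi_\mu$ generates $\B(\lambda+\mu)$ for dominant $\lambda,\mu$.
M. Ishii ([\textbf{I}, Theorem 4.2.1]) extended this to dominant concatenations
$\pi_{\lambda_1}\otimes\cdots\otimes\pi_{\lambda_n}$, where the $\lambda_s$ are integral
weights in the Tits cone. To our knowledge, this is the most general result so far.
Ishii lifts paths to a Kac--Moody algebra in which each application of an imaginary
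operator has its own simple root. The difficulty is to recover the lift from the path.
He does this through the rigid shape of GLS paths, and that method does not apply to
a general path.

In this paper, we treat all continuous dominant paths. The root operators of
[\textbf{JL, I}] cannot be used verbatim for this, since with them the statement
is false already for $\mathfrak{sl}_3$ (see the Appendix). We use the
running-minimum form of the operators, as in [\textbf{Li2, BBO}]. We also allow each
imaginary simple coroot $\alpha_i^\vee$ to be multiplied by a positive integer $c_i$,
which we call its \textit{speed}; this changes neither the Lie algebra nor its
modules. When all the speeds are $1$ (written $c=1$), our operators agree with those of
[\textbf{JL, I}] on GLS paths and on their concatenations. Let $\B^c(\pi)$ denote the set of
paths obtained from $\pi$ by products $F$ of the lowering operators (see \S 2.2).

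Let $A=(a_{ij})_{i,j\in I}$ be an arbitrary Borcherds--Cartan matrix. We call an
imaginary index $i$ \textit{critical} if $c_ia_{ij}a_{ji}=1$ for some real index $j$,
and consider the condition
\begin{equation}
a_{ik}\neq0\ \text{ for any two distinct critical indices } i,k. \tag{H}
\end{equation}
For \textit{every} $A$, condition (H) holds if $c_i=2$ for all imaginary $i$, since then no
index is critical. It holds for $c=1$ if, for example, no two imaginary simple
roots are orthogonal, as in the Monster Lie algebra.

\begin{thm}\label{main}
Assume $(\mathrm{H})$. For every continuous dominant path $\pi$ with endpoint
$\lambda\in P^+$, we have an isomorphism of crystals
$$\B(\lambda)\xrightarrow{\ \cong\ }\B^c(\pi),\qquad F\pi_\lambda\longmapsto F\pi .$$
Here $\B(\lambda)$ is Joseph--Lamprou's crystal for the original matrix $A$.
\end{thm}
If $A$ is symmetrizable and even, then $\B(\lambda)\cong B(\lambda)$ by
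[\textbf{I}, Theorem 6.1.1], so each of these paths gives a model of the crystal basis.
For the following class of paths, which contains those of [\textbf{I}], no
rescaling is needed for any $A$.

\begin{thm}\label{main2}
Let $A$ be arbitrary and $c=1$. The conclusion of Theorem \ref{main} holds for every
dominant path $\pi$ that is a concatenation of GLS paths.
\end{thm}

In [\textbf{JL, I}], an imaginary raising operator $e_i$ is defined by a cutoff: it gives
$\0$ when the raised path does not belong to the crystal. The key to
Theorem \ref{main} is that, for non-critical $i$, the cutoff can be decided by an
inequality.

\begin{thm}\label{main3}
Let $\pi$ be a dominant path, $\eta=\pi-\sum_k\Psi_k\alpha_k\in\B^c(\pi)$, and let $i$
be a non-critical imaginary index. Then $e_i\eta\ne\0$ if and only if there is
$t\in[0,1]$ such that
$$\Psi_i(t)\ge1\quad\text{and}\quad c_i\,\alpha_i^\vee(\eta(t))\le1-c_ia_{ii}.$$
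\end{thm}

As applications, we obtain a decomposition rule for tensor products and a branching
rule (Theorems \ref{LR} and \ref{branch}). The corresponding rules in
[\textbf{I}, \S 7] concern GLS paths for symmetrizable even matrices and are stated in
terms of lifts. Ours apply to all matrices and all dominant paths, and
for $c_i=2$ their conditions are inequalities on the path itself.

One case remains open. If (H) fails and $\pi$ is a general dominant path, we prove only that
$F\pi_\lambda\mapsto F\pi$ is well defined and surjective (Corollary \ref{surj} and
Remark \ref{open}). Thus we do not know whether the doubling of the coroots is ever
necessary.

The paper is arranged as follows. Section 2 fixes the root operators. In Section 3, we
extend Littelmann's theorem to the generality that we need. In Section 4, we study
Ishii's lifts and prove Theorem \ref{main3}. Theorems \ref{main} and \ref{main2} are
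proved in Section 5, and the decomposition rules in Section 6. The Appendix contains
the counterexample mentioned above.

\section{Preliminaries}

\subsection{Generalized Kac--Moody algebras}
Let $I$ be a countable set. An integer matrix $A=(a_{ij})_{i,j\in I}$ is a
\textit{Borcherds--Cartan matrix} if each $a_{ii}$ is $2$ or $\le0$, the other entries
are $\le0$, and $a_{ij}=0$ exactly when $a_{ji}=0$. The sets of \textit{real} and
\textit{imaginary} indices are $I^{re}=\{i\mid a_{ii}=2\}$ and
$I^{im}=I\setminus I^{re}$.

We fix a coweight lattice $P^\vee$, the weight lattice
$P=\mathrm{Hom}(P^\vee,\Z)$, simple coroots $\alpha_i^\vee\in P^\vee$, and linearly
independent simple roots $\alpha_i\in P$ with $\alpha_i^\vee(\alpha_j)=a_{ij}$. We put
$\mathfrak{h}_{\mathbb{R}}^*=\mathrm{Hom}(P^\vee,\mathbb{R})$, and let $P^+$ be the
set of dominant integral weights.

A system of \textit{speeds} is a family $c=(c_i)_{i\in I}$ of positive integers with
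$c_j=1$ for $j\in I^{re}$. Replacing each $\alpha_i^\vee$ by $c_i\alpha_i^\vee$ gives a datum for
the Borcherds--Cartan matrix $A^c=(c_ia_{ij})$. It has the same simple roots and the same
$P^+$, and it defines the same Lie algebra, as one sees by rescaling the Chevalley generators.

\subsection{Root operators}
A \textit{path} is a map $\eta:[0,1]\to\mathfrak{h}_{\mathbb{R}}^*$ with $\eta(0)=0$ and
$\eta(1)\in P$, such that each function $H_i^\eta=\alpha_i^\vee\circ\eta$ is continuous,
and $H_i^\eta\ge0$ for $i\in I^{im}$. It is \textit{dominant} if $H_i^\eta\ge0$ for all
$i\in I$. As in [\textbf{I}], paths are not identified up to reparametrization. We put
$$G_i^\eta(t)=\min_{t\le s\le1}H_i^\eta(s),\qquad m_i^\eta=G_i^\eta(0).$$
Thus $m_i^\eta=0$ for $i\in I^{im}$. If $H_i^\eta(1)<m_i^\eta+1$, we set $f_i\eta=\0$.
Otherwise we set
$$f_i\eta=\eta-\theta\alpha_i,\qquad
\theta(t)=\min\{1,\ c_i(G_i^\eta(t)-m_i^\eta)\}.$$
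The function $\theta$ is continuous and nondecreasing, from $0$ to $1$. For
$j\in I^{re}$, we set $e_j\eta=\0$ if $m_j^\eta>-1$, and otherwise
$$(e_j\eta)(t)=\eta(t)+\max\Bigl\{0,\ m_j^\eta+1-\min_{s\le t}H_j^\eta(s)\Bigr\}\alpha_j .$$
For real $j$ these are the operators of [\textbf{Li2}, \S 1], written as in
[\textbf{BBO}, \S 3.2]. For paths $\eta,\eta'$, the equality $f_j\eta=\eta'$ is equivalent to
$e_j\eta'=\eta$, and it implies $m_j^{\eta'}=m_j^\eta-1$.

The operators for $(A,c)$ are the operators with speed $1$ for $A^c$. So a statement
that involves only one system of speeds may be proved under the assumption $c=1$.

A \textit{word} is a finite product $F$ of the $f_i$, with $F\0=\0$. For a dominant path
$\pi$, let $\B^c(\pi)$ be the set of nonzero $F\pi$; we omit $c$ when $c=1$. Each
$\eta=F\pi\in\B^c(\pi)$ can be written uniquely as $\eta=\pi-\sum_k\Psi_k^\eta\alpha_k$.
The $\Psi_k^\eta$ are continuous and nondecreasing, $\Psi_k^\eta(0)=0$, and
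$\Psi_k^\eta(1)$ is the number of occurrences of $f_k$ in $F$. We have
\begin{equation}\label{HPsi}
H_i^\eta=H_i^\pi-\sum_k a_{ik}\Psi_k^\eta .
\end{equation}
In particular, $H_i^\eta$ does not decrease when $f_k$ is applied, provided that $i\ne k$
or $i\in I^{im}$. The $\Psi_k^\eta$ depend only on $A$, $c$, $F$ and the functions
$H_i^\pi$. Hence we may specify a dominant path by giving these functions.

\begin{lem}\label{basic}
Let $c=1$, $i\in I^{im}$, $d=-a_{ii}$, and $\eta\in\B(\pi)$.
\begin{itemize}
\item[(1)] If $f_i\eta=\eta-\theta\alpha_i\ne\0$, then
$\theta=\min\{1,G_i^{f_i\eta}/(1+d)\}$. Hence $f_i\eta$ determines $\eta$.
\item[(2)] In the situation of $(1)$, let $T$ be the first time at which $\theta=1$. Then
$H_i^\eta(T)=1$, and $H_i^\eta\ge1$ on $[T,1]$.
\item[(3)] If $\Psi_i^\eta(t)>0$, then $H_i^\eta(t)>d\,\Psi_i^\eta(t)$.
\end{itemize}
\end{lem}
\pf (1) Choose $s\ge t$ with $H_i^\eta(s)=G_i^\eta(t)$. Then $\theta(s)=\theta(t)$. As
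$\theta$ is nondecreasing and $H_i^{f_i\eta}=H_i^\eta+d\theta$, we get
$G_i^{f_i\eta}(t)=G_i^\eta(t)+d\theta(t)$. The formula follows.

(2) We have $G_i^\eta(T)=1$. For $t<T$, the value $G_i^\eta(t)<1$ is attained by
$H_i^\eta$ in $[t,T)$. Letting $t\to T$ gives $H_i^\eta(T)\le1$.

(3) By (\ref{HPsi}), the number $H_i(t)-d\Psi_i(t)$ is not decreased by any $f_k$. In a
word for $\eta$, take the first application of $f_i$ whose function $\theta$ has
$\theta(t)>0$. Just before it, $\Psi_i(t)=0$ and $H_i(t)\ge\theta(t)>0$. \qed

For $\eta\in\B^c(\pi)$ and $i\in I^{im}$, let $e_i\eta$ be the unique
$\eta'\in\B^c(\pi)$ with $f_i\eta'=\eta$ if it exists, and $\0$ otherwise. For all
$i\in I$, we put
$$\mathrm{wt}(\eta)=\eta(1),\qquad \varepsilon_i(\eta)=-m_i^\eta,\qquad
\varphi_i(\eta)=H_i^\eta(1)-m_i^\eta .$$
We shall see in \S 4.1 that the $m_i^\eta$ are integers and that $\B^c(\pi)\cup\{\0\}$ is
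stable under the real $e_j$. So $\B^c(\pi)$ is a crystal.

We write $\eta_1\otimes\cdots\otimes\eta_n$ for the concatenation of paths, each run on an
interval of length $1/n$. If $m_i^{\eta_1}$ and $m_i^{\eta_2}$ are integers, the definition gives
\begin{equation}\label{tensor}
f_i(\eta_1\otimes\eta_2)=
\begin{cases}
f_i\eta_1\otimes\eta_2&\text{if }\varphi_i(\eta_1)>\varepsilon_i(\eta_2),\\
\eta_1\otimes f_i\eta_2&\text{otherwise,}
\end{cases}
\end{equation}
which is the tensor product rule for crystals. Likewise, a real $e_j$ acts on one of the
two factors, and the same holds for more factors.

\subsection{Joseph--Lamprou's path model}
The lowering operator of [\textbf{JL, I}] is defined on piecewise-linear paths as follows. Let
$m$ be the least \textit{integer} value of $H_i^\eta$, and let $t_0$ be the last time at which
it is taken. If $t_0=1$, the result is $\0$. Otherwise, let $t_1>t_0$ be the next time at which
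$H_i^\eta=m+1$. One subtracts $\theta\alpha_i$ from $\eta$, where $\theta$ equals $0$,
$H_i^\eta-m$ and $1$ on $[0,t_0]$, $[t_0,t_1]$ and $[t_1,1]$, respectively.

We need only the following facts from [\textbf{JL}, \S 5.3 and \S 6]; they are restated in
[\textbf{I}, Remark 3.2.3, Proposition 3.3.2, Theorem 3.3.6].
\begin{itemize}
\item[(JL1)] The crystal $\B(\lambda)$ of GLS paths of shape $\lambda\in P^+$ consists of the
nonzero paths obtained from $\pi_\lambda$ by these operators.
\item[(JL2)] For a GLS path $\eta$, the value of $H_i^\eta$ at a local minimum, where it is not
locally constant, is an integer.
\item[(JL3)] If $\eta$ is a GLS path, $i\in I^{im}$ and $f_i\eta\ne\0$, then
$\theta(t)=\min\{1,t/\tau\}$ for some $0<\tau\le1$.
\end{itemize}
Property (JL2) passes to concatenations of GLS paths. It implies that $m=m_i^\eta$, that
$G_i^\eta=H_i^\eta$ on $[t_0,t_1]$, and that $G_i^\eta\ge m+1$ on $[t_1,1]$. So on such paths the
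operators above coincide with ours for $c=1$. In particular, $\B(\lambda)=\B(\pi_\lambda)$ as
crystals.

\section{Path crystals for Kac--Moody algebras}
In this section, $I^{im}=\emptyset$. We need Littelmann's theorem for continuous paths and for
non-symmetrizable matrices, together with a comparison between different matrices. We obtain
these by reduction to rank two, a method that goes back to [\textbf{KMN}] and [\textbf{S}].

\subsection{The case of rank two}
\begin{thm}\label{Litt}
$\mathrm{([\mathbf{Li2},\ Theorem\ 7.1\ and\ its\ corollaries]).}$
Let $I$ be finite and $A$ symmetrizable. Let $\pi$ be a rational piecewise-linear dominant
path with endpoint $\lambda$.
\begin{itemize}
\item[(a)] For $\eta\in\B(\pi)$ and $p\in I$, we have $m_p^\eta\in\Z$ and
$e_p\eta\in\B(\pi)\cup\{\0\}$.
\item[(b)] $F\pi_\lambda\mapsto F\pi$ is a well-defined isomorphism of crystals
$\B(\pi_\lambda)\to\B(\pi)$.
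\end{itemize}
\end{thm}
Littelmann works up to reparametrization. To get the statement for parametrized paths, add an
isolated vertex $0$ to the Dynkin diagram and put $H_0^\pi(t)=t$. The other operators do not change this
coordinate, and it fixes the parametrization.

\begin{lem}\label{rank2}
If $|I|\le2$, then $(\mathrm{a})$ and $(\mathrm{b})$ hold for every dominant path $\pi$.
\end{lem}
\pf The matrix $A$ is symmetrizable. Choose rational piecewise-linear dominant paths $\pi_n$
with endpoint $\lambda$ such that $H_p^{\pi_n}\to H_p^\pi$ uniformly. The number $m_p^\eta$ and
the function $\theta$ defining $f_p\eta$ depend continuously on $H_p^\eta$. Using
Theorem \ref{Litt} and induction on the length of $F$, we see that $F\pi=\0$ if and only if
$F\pi_\lambda=\0$. We also see that otherwise $\Psi_p^{F\pi_n}\to\Psi_p^{F\pi}$ uniformly, and
$m_p^{F\pi}=m_p^{F\pi_\lambda}$.

Hence $\phi:F\pi_\lambda\mapsto F\pi$ is a well-defined surjection which commutes with the $f_p$ and
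preserves the $m_p$. If $m_p^\eta<0$, then $\eta=f_p\eta_1$ with
$\eta_1\in\B(\pi_\lambda)$, so $e_p\phi(\eta)=\phi(\eta_1)$. Thus $\phi$ commutes with the $e_p$.
It is injective by induction on the length, since every $\eta\ne\pi_\lambda$ has
$m_p^\eta<0$ for some $p$. \qed

\subsection{A comparison theorem}
Let $A,A'$ be generalized Cartan matrices on $I$, with dominant paths $\pi,\pi'$, and let
$S\subset I$. We call $(A,\pi)$ and $(A',\pi')$ \textit{$S$-similar} if:
\begin{itemize}
\item for $p\notin S$, we have $H_p^\pi(1)=H_p^{\pi'}(1)$, and $a_{pq}=a'_{pq}$ for all $q$;
\item for $p\in S$, the numbers $H_p^\pi(1)$ and $H_p^{\pi'}(1)$ vanish simultaneously, and so do
$a_{pq}$ and $a'_{pq}$ for each $q$.
\end{itemize}
A word is \textit{$S$-simple} if it contains each $f_p$, $p\in S$, at most once.

\begin{prop}\label{KM}
Let $A$ be any generalized Cartan matrix, and $\pi$ any dominant path.
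\begin{itemize}
\item[(1)] Assertion $(\mathrm{a})$ of Theorem \ref{Litt} holds for $\pi$.
\item[(2)] Let $(A',\pi')$ be $S$-similar to $(A,\pi)$, and let $F,F'$ be $S$-simple words. Then
$F\pi=\0$ if and only if $F\pi'=\0$, and otherwise $m_p^{F\pi}=m_p^{F\pi'}$ for all $p$. Moreover,
$F\pi=F'\pi$ if and only if $F\pi'=F'\pi'$.
\end{itemize}
\end{prop}
\pf (1) We use induction on the length. Let $\eta=f_q\eta_1$ with $\eta_1\in\B(\pi)$, and fix
$p$. Apply $e_p$ and $e_q$ to $\eta_1$ as long as possible. By induction, we arrive at
$\xi\in\B(\pi)$ with $m_p^\xi=m_q^\xi=0$. This path is dominant for the index set $\{p,q\}$, and
$\eta$ is obtained from it by $f_p$ and $f_q$. Now apply Lemma \ref{rank2} to $\xi$.

(2) \underline{Case 1: $|I|\le2$.}
For $S=\emptyset$ this is Lemma \ref{rank2}, and for $|I|=1$ it is clear. Let
$I=\{p,q\}$ with $p\in S$. By Lemma \ref{rank2}, we may assume that both paths are straight
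lines. Write $H_p^\pi(t)=\lambda_pt$, $H_q^\pi(t)=\lambda_qt$, and $a=-a_{qp}$. Words without $f_p$
cause no difficulty. The path $f_pf_q^r\pi$ is nonzero if and only if $r\le\lambda_q$ and either
$\lambda_p>0$ or $ra>0$. We claim that then
$$m_q^{f_pf_q^r\pi}=\min\{0,a-r\}.$$
This is clear if $ra=0$. Otherwise put $t_r=r/\lambda_q$. On $[0,t_r]$, the function $\theta$
subtracted by $f_p$ has the form $\min\{1,xt\}$, and $\theta(t_r)=1$. So the new $H_q$ is concave
on $[0,t_r]$, with end values $0$ and $a-r$, and it increases afterwards. This proves the claim.

Consequently, a nonzero path $\eta=f_q^sf_pf_q^r\pi$ has $m_q^\eta=\min\{0,a-r\}-s$. Raising $\eta$
as far as possible by $e_q$ gives a path of the form $f_pf_q^{r'}\pi$. Hence $\eta$ is determined
by $r+s$ and $m_q^\eta$. Finally, $m_p^\eta=-1$ if $\eta=f_pf_q^{r+s}\pi$, and $m_p^\eta=0$
otherwise.

All of this depends only on $a$, on $\lambda_q$, and on whether $\lambda_p=0$. If also
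$q\in S$, then $r+s\le1$, and it depends only on which of $a,\lambda_p,\lambda_q$ vanish. This
proves Case 1.

\underline{Case 2: general $I$.}
We use induction on the length of $F=f_qF_1$, and may assume that $F_1\pi$ and $F_1\pi'$ are
nonzero. Fix $p$. As in (1), write $F_1\pi=K\xi$, where $K$ is a word in $f_p,f_q$, and
$\xi=F_0\pi$ satisfies $m_p^\xi=m_q^\xi=0$. The word $KF_0$ has the same letters as $F_1$, so
$f_qKF_0$ is $S$-simple. By induction, $\xi'=F_0\pi'$ satisfies $m_p^{\xi'}=m_q^{\xi'}=0$, and
$F_1\pi'=K\xi'$.

If $r\notin S$, then $H_r^\xi(1)=H_r^{\xi'}(1)$ by (\ref{HPsi}). If $r\in S$ and $f_r$ does not occur in
$F_0$, then (\ref{HPsi}) shows that these two numbers vanish simultaneously. So $\xi$ and $\xi'$ are
similar for the index set $\{p,q\}$, except possibly when $p\in S$ and $f_p$ occurs in $F_0$.

In the exceptional case, $p\ne q$ and $K$ is a power of $f_q$. Case 1 for $\{q\}$ then shows that
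$F\pi$ and $F\pi'$ vanish together. If they are nonzero, both have $m_p=0$, because $f_q$ does not
decrease $H_p$. Outside the exceptional case, the first two assertions follow from Case 1 for $\{p,q\}$.

Now let $F\pi=F'\pi\ne\0$, and choose $p$ so that $F'=f_pF_2$. Then $m_p^{F\pi}<0$, so we are not in
the exceptional case. By Lemma \ref{rank2}, $F_2\pi=e_pF\pi=K_2\xi$ for a word $K_2$ in
$f_p,f_q$. Thus $f_qK\xi=f_pK_2\xi$, and Case 1 gives $f_qK\xi'=f_pK_2\xi'$. By induction,
$K_2\xi'=F_2\pi'$. Hence $F\pi'=F'\pi'$. The converse follows by symmetry. \qed

\begin{rem}\label{unique}
If two dominant paths $\xi,\xi'$ generate a common path, then $\xi=\xi'$. Indeed, raising the common
path to $\xi$ gives $\xi\in\B(\xi')$ by $(1)$, and $\xi'$ is the only dominant element of $\B(\xi')$.
\end{rem}

\section{Lifts of paths and the imaginary raising operators}
We return to an arbitrary Borcherds--Cartan matrix $A$ and a dominant path $\pi$. Except in
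Proposition \ref{indep}, we assume $c=1$. For $i\in I^{im}$, we put $d_i=-a_{ii}$.

\subsection{Lifts of paths}
The following construction is due to Ishii ([\textbf{I}, \S 4.1]). Let
$\tilde I=I^{re}\sqcup(I^{im}\times\Z_{\ge1})$, and let $p\mapsto\bar p$ be the natural map
$\tilde I\to I$. Define a generalized Cartan matrix $\tilde A$ by $\tilde a_{pp}=2$ and
$\tilde a_{pq}=a_{\bar p\bar q}$ for $p\ne q$. Define a dominant path $\tilde\pi$ for $\tilde A$ by
$H_p^{\tilde\pi}=H_{\bar p}^\pi$.

We call a word in the $f_p$, $p\in\tilde I$, \textit{simple} if it is $S$-simple for
$S=I^{im}\times\Z_{\ge1}$. For a path $b$ obtained from $\tilde\pi$ by a simple word, we write
$\psi_{i,m}=\Psi^b_{(i,m)}$. Its \textit{projection} is
$\pr(b)=\pi-\sum_p\Psi_p^b\alpha_{\bar p}$.

\begin{lem}\label{lift}
Let $\tilde F$ be a simple word, and $F$ its image under $f_p\mapsto f_{\bar p}$. Then
$b=\tilde F\tilde\pi$ is nonzero if and only if $\eta=F\pi$ is. In this case, corresponding letters
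subtract the same functions, $\pr(b)=\eta$, and
\begin{equation}\label{Hlift}
H_j^b=H_j^\eta\quad(j\in I^{re}),\qquad
H_{(i,m)}^b=H_i^\eta-(2+d_i)\psi_{i,m}\quad(i\in I^{im}).
\end{equation}
\end{lem}
\pf The equalities (\ref{Hlift}) follow from $\pr(b)=\eta$ and (\ref{HPsi}). They show that
$H_p^b=H_{\bar p}^\eta$ if $p$ is real, or if $p=(i,m)$ has not been used yet. For such $p$, the
operators $f_p$ and $f_{\bar p}$ vanish together or subtract the same function. The lemma follows by
induction on the length. \qed

A simple word is \textit{ordered} if, for each $i\in I^{im}$, the letters over $i$ are applied in the
order $(i,1),(i,2),\ldots,(i,n_i)$ for some $n_i\ge0$. Let $\hB(\pi)$ be the set of nonzero paths
obtained from $\tilde\pi$ by ordered words. For $b\in\hB(\pi)$ and $i\in I^{im}$, we put
$f_ib=f_{(i,n_i+1)}b$. Then $\pr:\hB(\pi)\to\B(\pi)$ is surjective and commutes with all the $f_i$, $i\in I$.

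Permutations of the second indices $m$ preserve $\tilde A$ and $\tilde\pi$. We call them
\textit{relabellings}. Every simple word has an ordered relabelling.

\begin{lem}\label{order}
\begin{itemize}
\item[(1)] A path $b$ obtained from $\tilde\pi$ by a simple word lies in $\hB(\pi)$ if and only if,
for each $i\in I^{im}$, the letters used are $(i,1),\ldots,(i,n_i)$ and
$\psi_{i,1}\le\cdots\le\psi_{i,n_i}$.
\item[(2)] For $j\in I^{re}$, the set $\hB(\pi)\cup\{\0\}$ is stable under $e_j$, and $\pr$ commutes
with $e_j$.
\item[(3)] For $b\in\hB(\pi)$ and $i\in I^{im}$, the following are equivalent:
$(\mathrm{i})$ $b\in f_i\hB(\pi)$;
$(\mathrm{ii})$ $m^b_{(i,m)}<0$ for some $m$;
$(\mathrm{iii})$ $n_i\ge1$ and $m^b_{(i,n_i)}<0$.
\end{itemize}
\end{lem}
\pf (1) A letter over $i$ subtracts $\min\{1,G_i^\eta\}$, where $\eta$ is the projection at that
stage. Since $H_i^\eta$ never decreases, these functions are nondecreasing in the order of application.
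So passing to the ordered relabelling sorts the $\psi_{i,m}$. If they are already sorted, it does not change the
path.

(2) Use Proposition \ref{KM}\,(1), part (1) and (\ref{Hlift}), noting that $e_j$ does not change any
$\psi_{i,m}$.

(3) Clearly (i) implies (ii). By (\ref{Hlift}) and part (1), (ii) implies (iii). If (iii) holds, then
Proposition \ref{KM}\,(1) shows that $e_{(i,n_i)}b$ is obtained from $\tilde\pi$ by a word. This word is
simple and does not contain $(i,n_i)$. So $e_{(i,n_i)}b\in\hB(\pi)$ by part (1), which gives (i). \qed

We say that $i$ is \textit{removable} from $b$ if the conditions in (3) hold. By
Proposition \ref{KM}\,(1) and the last two lemmas, $\B(\pi)$ has integral $m_j$ and is stable under the real
$e_j$, as announced in \S 2.2.

For general speeds, let $\hB^c(\pi)$ be the set constructed above from the matrix $A^c$.

\begin{prop}\label{indep}
Let $\pi,\pi'$ be dominant paths with the same endpoint, and let $c,c'$ be any systems of speeds. Then
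$F\tilde\pi\mapsto F\tilde\pi'$ is a well-defined bijection $\hB^c(\pi)\to\hB^{c'}(\pi')$. It commutes
with the $f_i$, $i\in I$, and preserves $m_j$ for $j\in I^{re}$.
\end{prop}
\pf The two lifted pairs are $S$-similar for $S=I^{im}\times\Z_{\ge1}$. Apply
Proposition \ref{KM}\,(2). \qed

\subsection{A criterion for removability}
The following proposition is the heart of the paper.

\begin{prop}\label{key}
Let $b\in\hB(\pi)$, $\eta=\pr(b)$ and $i\in I^{im}$. Consider the condition
\begin{equation}
\Psi_i^\eta(t)\ge1\ \text{ and }\ H_i^\eta(t)\le1+d_i\quad\text{for some }t\in[0,1].
\tag{$\mathrm{R}_i$}
\end{equation}
\begin{itemize}
\item[(1)] If $i$ is removable from $b$, then $(\mathrm{R}_i)$ holds.
\item[(2)] If $b\in f_k\hB(\pi)$ for an imaginary $k\ne i$ with $a_{ik}\ne0$, then $(\mathrm{R}_i)$ fails.
\item[(3)] If $i$ is not critical and $(\mathrm{R}_i)$ holds, then $i$ is removable from $b$.
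\end{itemize}
\end{prop}
\pf Write $d=d_i$ and $\Psi=\Psi_i^\eta$.

(1) Take for $t$ the time $T$ of Lemma \ref{basic}\,(2), for the last application of $f_i$.

(2) Write $\eta=f_k\eta'=\eta'-\theta\alpha_k$, and suppose that $\Psi(t)\ge1$. By (\ref{HPsi}),
$H_k^{\eta'}\ge\Psi\ge1$ on $[t,1]$, so $\theta(t)=1$. Lemma \ref{basic}\,(3) now gives
$H_i^\eta(t)\ge H_i^{\eta'}(t)+1>d\Psi(t)+1\ge1+d$.

(3) Suppose that $i$ is not removable from $b$, and that $\Psi(t)\ge1$. We must show that
$H_i^\eta(t)>1+d$.

Take a word for $b$. The index $i$ is removable just after the last $f_i$ in it, so removability is lost
at some later letter $f_j$, $j\ne i$. The letters after that one do not change $\Psi$ and do not decrease
$H_i$, so we may discard them. Thus we may assume that
$$b=f_jf_ib_1,\qquad b_1\in\hB(\pi),\qquad j\ne i .$$
Put $\eta_1=\pr(b_1)$, $\eta_2=f_i\eta_1=\eta_1-\psi\alpha_i$, and
$\eta=f_j\eta_2=\eta_2-\theta\alpha_j$. Also put
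$$u=-a_{ji},\qquad v=-a_{ij},\qquad x=\Psi_i^{\eta_1}=\Psi-\psi .$$
The function $x$ is nondecreasing, and
\begin{equation}\label{Hi}
H_i^\eta=H_i^{\eta_1}+d\psi+v\theta .
\end{equation}
Let $T$ be the first time at which $\psi=1$. By (\ref{Hlift}), (\ref{Hi}) and Lemma \ref{basic}\,(2), we have
$H^b_{(i,n_i)}(T)=v\theta(T)-1$. This is nonnegative, because $i$ is not removable. Hence
$\theta(T)>0$ and $u,v\ge1$. If $j$ is imaginary, we are done by (2). So let $j$ be real. As $i$ is not
critical, $uv\ge2$.

If $t\ge T$, then (\ref{Hi}) gives $H_i^\eta(t)\ge1+d+v\theta(T)>1+d$. If $\theta(t)=1$, then
Lemma \ref{basic}\,(3) gives $H_i^\eta(t)\ge H_i^{\eta_2}(t)+1>1+d$. So we may assume that $t<T$ and
$\theta(t)<1$. Then $x(t)\ge1-\psi(t)>0$.

Let $\mu_1=m_j^{\eta_1}$ and $\mu_2=m_j^{\eta_2}$. These are nonpositive integers, and
$H_j^{\eta_2}=H_j^{\eta_1}+u\psi$. We claim that $\mu_2\le\mu_1+u-1$. Choose $s_0$ with
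$H_j^{\eta_1}(s_0)=\mu_1$, so that
$$\mu_2\le H_j^{\eta_2}(s_0)=\mu_1+u\psi(s_0).$$
If the claim were false, then $\psi(s_0)=1$ and $H_j^{\eta_2}(s_0)=\mu_2$. This would give $s_0\ge T$ and
$\theta(T)=0$, a contradiction. The claim implies that
$$H_j^{\eta_2}\ge\mu_1+u\ge\mu_2+1\quad\text{on }[T,1].$$

Since $\theta(t)<1$, the minimum defining $\theta(t)$ is therefore attained at some $s\in[t,T)$. Put
$\Phi=\Psi_j^{\eta_1}=\Psi_j^{\eta_2}$. By (\ref{HPsi}) and the dominance of $\pi$,
$$\theta(t)=H_j^{\eta_2}(s)-\mu_2\ge u\Psi(s)-2\Phi(s).$$
Also by (\ref{HPsi}), $H_i^{\eta_1}\ge v\Phi+dx$, and the right-hand side is nondecreasing. As $s<T$, we get
$$\psi(s)=G_i^{\eta_1}(s)\ge v\Phi(s)+dx(s).$$
Combining these two inequalities with $uv\ge2$ and $\Psi=\psi+x$, we obtain
$$v\theta(t)\ge2\bigl(\Psi(s)-v\Phi(s)\bigr)\ge2(1+d)x(s)\ge2(1+d)x(t).$$
Finally, $H_i^{\eta_1}(t)\ge\psi(t)$. So (\ref{Hi}) yields
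$$H_i^\eta(t)\ge(1+d)\bigl(\psi(t)+2x(t)\bigr)>(1+d)\Psi(t)\ge1+d .$$
This proves (3). \qed

\noindent\textbf{\textit{Proof of Theorem \ref{main3}.}}
We may assume $c=1$. We have $e_i\eta\ne\0$ if and only if $i$ is removable from some $b$ with
$\pr(b)=\eta$. By Proposition \ref{key}\,(1) and (3), this is equivalent to $(\mathrm{R}_i)$. \qed

\section{Isomorphism theorems}
\subsection{Concatenations of GLS paths}
The argument for the next lemma is essentially that of [\textbf{I}, Lemmas 4.1.7 and 4.1.8].

\begin{lem}\label{ramp}
If $c=1$ and the dominant path $\pi$ is a concatenation of GLS paths, then
$\pr:\hB(\pi)\to\B(\pi)$ is bijective.
\end{lem}
\pf Let $b\in\hB(\pi)$ and $\eta=\pr(b)$. Each operator acts on a single factor, which remains a GLS path.
By (JL3), each $\psi_{i,m}$ is therefore equal to $0$ up to the initial time $t_0$ of some factor, and to
$\min\{1,(t-t_0)/\tau\}$ afterwards. Here $\tau$ is at most the duration of that factor.

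For almost every time $t_0+s$ in a given factor, the derivative of $\Psi_i^\eta=\sum_m\psi_{i,m}$ is
$\sum1/\tau$, summed over the $\psi_{i,m}$ that belong to this factor and have $\tau>s$. So $\Psi_i^\eta$
determines the multiset of the $\psi_{i,m}$. By Lemma \ref{order}\,(1), it determines each $\psi_{i,m}$.
Hence $\eta$ determines $b$. \qed

\begin{cor}\label{surj}
Let $A$ and $c$ be arbitrary, and let $\pi$ be a dominant path with endpoint $\lambda$. Then
$F\pi_\lambda\mapsto F\pi$ is a well-defined surjection $\B(\lambda)\to\B^c(\pi)$ which commutes with the $f_i$ and
preserves $\mathrm{wt}$, $\varepsilon_i$ and $\varphi_i$. It is an isomorphism of crystals if and only if
$\pr:\hB^c(\pi)\to\B^c(\pi)$ is injective.
\end{cor}
\pf The map is the composite
$$\B(\lambda)=\B(\pi_\lambda)\longrightarrow\hB(\pi_\lambda)\longrightarrow\hB^c(\pi)
\xrightarrow{\ \pr\ }\B^c(\pi).$$
The first two arrows are the bijections of Lemma \ref{ramp} and Proposition \ref{indep}. A bijection that
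commutes with $f_i$ also commutes with its partial inverse $e_i$. \qed

\noindent\textbf{\textit{Proof of Theorem \ref{main2}.}}
Combine Lemma \ref{ramp} and Corollary \ref{surj}. \qed

For an integral weight $\mu$ in the Tits cone, $\pi_\mu$ is a GLS path
([\textbf{I}, Remark 4.1.4]). So Theorem \ref{main2} contains [\textbf{I}, Theorem 4.2.1].

\subsection{Arbitrary dominant paths}
\noindent\textbf{\textit{Proof of Theorem \ref{main}.}}
By Corollary \ref{surj}, it suffices to show that $\pr$ is injective. For this we may replace $A$ by $A^c$ and
assume $c=1$. Let $b,b'\in\hB(\pi)$ have the same projection $\eta$. We show that $b=b'$ by induction on
the length of a word for $\eta$. The case $\eta=\pi$ is trivial.

\underline{Case 1: $m_j^\eta<0$ for some $j\in I^{re}$.}
By Lemma \ref{order}\,(2), $e_jb$ and $e_jb'$ lie in $\hB(\pi)$ and have the same projection. They are
equal by induction, so $b=b'$.

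\underline{Case 2: $m_j^\eta=0$ for all $j\in I^{re}$.}
The last letter of a word for $b$ or $b'$ is then imaginary. So some $i\in I^{im}$ is removable from $b$,
and some $k\in I^{im}$ is removable from $b'$. By Proposition \ref{key}\,(1), $\eta$ satisfies both
$(\mathrm{R}_i)$ and $(\mathrm{R}_k)$.

We claim that some index is removable from both $b$ and $b'$. This is clear if $i=k$. If $i\ne k$, then
$a_{ik}=0$ by Proposition \ref{key}\,(2) applied to $b'$. By (H), one of the two indices is not critical; by
symmetry, we may assume that it is $i$. Then $i$ is removable from $b'$ by Proposition \ref{key}\,(3).

We can therefore write $b=f_ib_1$ and $b'=f_ib_1'$. By Lemma \ref{basic}\,(1), $\pr(b_1)=\pr(b_1')$. Hence
$b_1=b_1'$ by induction, and $b=b'$. \qed

\begin{rem}\label{open}
Proposition \ref{key}\,$(3)$ is false for critical indices. Take $I=\{i,j\}$, $c=1$, $a_{jj}=2$, $a_{ii}=0$,
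$a_{ij}=a_{ji}=-1$, and $H_j^\pi(t)=t$, $H_i^\pi=0$. For $\eta=f_jf_i^2f_j\pi$ we have
$\Psi_i^\eta(t)=H_i^\eta(t)=2t$, so $(\mathrm{R}_i)$ holds at $t=1/2$. But $\psi_{i,2}(t)=t$, so $i$ is not
removable, by $(\ref{Hlift})$. This is why our proof needs $(\mathrm{H})$. We have neither a proof nor a
counterexample for Theorem \ref{main} without $(\mathrm{H})$.
\end{rem}

\section{Decomposition rules for path crystals}
In this section, we assume (H); recall that this can be arranged for every $A$. If no index is critical,
every condition $e_i\eta=\0$ with $i\in I^{im}$ below is made explicit by Theorem \ref{main3}.

\subsection{Decomposition rule for tensor products}
\begin{thm}\label{LR}
Let $\pi_1,\pi_2$ be dominant paths with endpoints $\lambda,\mu$. Let $D$ be the set of
$\eta\in\B^c(\pi_2)$ such that $\pi_1\otimes\eta$ is dominant, and $e_i\eta=\0$ for every $i\in I^{im}$ with
$\alpha_i^\vee(\lambda)=0$. Then
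$$\B^c(\pi_1)\otimes\B^c(\pi_2)=\bigsqcup_{\eta\in D}\B^c(\pi_1\otimes\eta).$$
Hence $\B(\lambda)\otimes\B(\mu)\cong\bigsqcup_{\eta\in D}\B(\lambda+\eta(1))$.
\end{thm}
\pf We may assume $c=1$ in proving the equality. By (\ref{tensor}), the left-hand side contains the right-hand
side. Conversely, suppose that an element $\eta_1\otimes\eta_2$ of the left-hand side is not the image of
another one under any $f_i$. Then no real $e_j$ applies to it, so it is dominant. If $\eta_1\ne\pi_1$, then
$\eta_1=f_i\eta_1'$ with $i$ imaginary, and $\eta_1\otimes\eta_2=f_i(\eta_1'\otimes\eta_2)$ by (\ref{tensor}).
Therefore $\eta_1=\pi_1$. Again by (\ref{tensor}), $\eta_2\in D$. This proves the opposite inclusion.

To see that the union is disjoint, let $\eta,\eta'\in D$ have lifts $b,b'\in\hB(\pi_2)$, and suppose that
$F(\pi_1\otimes\eta)=F'(\pi_1\otimes\eta')\ne\0$. We have $m^b_{(i,m)}\ge-1$, since $(i,m)$ is used at most
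once. If $\alpha_i^\vee(\lambda)=0$, then $m^b_{(i,m)}=0$ by Lemma \ref{order}\,(3). So $\tilde\pi_1\otimes b$ is
dominant for $\tilde A$, and so is $\tilde\pi_1\otimes b'$.

Apply $F$ and $F'$ to these two paths, using a new label for each imaginary letter. As in Lemma \ref{lift}, we
obtain paths $b_1\otimes b_2$ and $b_1'\otimes b_2'$ with the same projection. The proof of Theorem \ref{main}
shows that $\pr$ is injective on $\hB(\pi_1)$ and on $\hB(\pi_2)$. Hence $b_s'$ is a relabelling of $b_s$ for $s=1,2$. The
two factors use disjoint sets of labels, so a single relabelling $\sigma$ serves for both. Thus
$\tilde\pi_1\otimes\sigma b$ and $\tilde\pi_1\otimes b'$ generate a common path. By Remark \ref{unique},
$\sigma b=b'$, and so $\eta=\eta'$. The last assertion follows from Theorem \ref{main}. \qed

\subsection{Branching rule for Levi subalgebras}
For $J\subset I$, let $\B_J(\nu)$ denote Joseph--Lamprou's crystal of highest weight $\nu$ for the submatrix
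$A_J=(a_{ij})_{i,j\in J}$.

\begin{thm}\label{branch}
Let $\pi$ be a dominant path with endpoint $\lambda$. Let $D_J$ be the set of $\eta\in\B^c(\pi)$ with
$e_i\eta=\0$ for all $i\in J$. Then, as crystals for $A_J$,
$$\B(\lambda)\cong\bigsqcup_{\eta\in D_J}\B_J(\eta(1)).$$
\end{thm}
\pf Every element of $\B^c(\pi)$ is obtained from some $\eta\in D_J$ by the $f_i$, $i\in J$. By
Lemma \ref{order}, the lift of such an $\eta$ is dominant for the indices of $\tilde I$ that lie over $J$.
Since $\pr$ is injective, Remark \ref{unique} shows that distinct elements of $D_J$ generate disjoint sets.
Condition (H) is inherited by $A_J$, so each of these sets is isomorphic to $\B_J(\eta(1))$ by
Theorem \ref{main}. \qed

\section{Appendix}
We show that the isomorphism theorem for arbitrary dominant paths fails for the operators of
[\textbf{JL, I}] recalled in \S 2.3. In this appendix, $f_1$ and $f_2$ denote those operators for
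$\mathfrak{sl}_3$. Let $\pi$ be the piecewise-linear dominant path for which $(H_1^\pi,H_2^\pi)$ takes the
values
$$(0,0),\quad(1,\tfrac12),\quad(\tfrac14,\tfrac12),\quad(\tfrac14,1),\quad(1,1)$$
at the times $0,\frac14,\frac12,\frac34,1$. Its endpoint is $\rho$, and
$f_1f_2^2f_1\pi_\rho=f_2f_1^2f_2\pi_\rho$ is the lowest element of $\B(\rho)$. Below, a list of five numbers
gives the values of a function at these five times.

After $f_1$, the function $H_2$ has the values $0,\frac32,\frac32,2,2$. It is nondecreasing, so $f_2^2$ subtracts
exactly this function times $\alpha_2$. Then $H_1$ has the values $0,\frac12,-\frac14,\frac14,1$, so $f_1$ applies.
Hence $f_1f_2^2f_1\pi$ is nonzero and has $\Psi_2(\frac14)=\frac32$.

In the other order, $f_2$ subtracts $H_2^\pi\alpha_2$. Then $H_1$ becomes the function $K$ with the values
$0,\frac32,\frac34,\frac54,2$. The first $f_1$ reflects the path on $[0,\frac16]$, and the second reflects it on
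$[\frac58,1]$. So $\Psi_1=K$ on these two intervals, and $\Psi_1=1$ between them. Now $H_2$ equals
$\Psi_1-H_2^\pi$, which lies strictly between $0$ and $1$ for $0<t<1$ and equals $1$ at $t=1$. The last $f_2$
therefore subtracts this whole function times $\alpha_2$. Hence $f_2f_1^2f_2\pi$ has $\Psi_2=\Psi_1$, and in particular
$\Psi_2(\frac14)=1$.

Thus $f_1f_2^2f_1\pi\ne f_2f_1^2f_2\pi$, and the map $F\pi_\rho\mapsto F\pi$ is not well defined.

\end{document}
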